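\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Two-sided complex interpolation\\ of entropy numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Entropy numbers obey an interpolation inequality when only the domain or only the target of an operator varies. Edmunds and Netrusov showed that, for the real method, it breaks down when both vary. We prove that the complex method behaves differently. For arbitrary Banach couples, endpoint rates $n^{-\gamma_0}$ and $n^{-\gamma_1}$ with $\gamma_0,\gamma_1>1$ imply the rate $n^{-(1-\theta)\gamma_0-\theta\gamma_1}$, without logarithmic loss. More generally, the entropy ideals of Lorentz type $\ell_{p,u}$ with $p<1$ interpolate. For $K$-convex spaces it suffices that the interpolated exponent exceeds one, and the operator may be merely bounded at one endpoint. The proof compares entropy numbers with a Gaussian quantity that is subharmonic along holomorphic families of matrices.
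\end{abstract}

\section{Introduction and main result}

Entropy numbers measure how compact a linear operator is, and they are a standard tool in spectral theory, approximation theory and the geometry of Banach spaces \cite{ET96,Pie80,Pis89}. In practice one often computes them for a few extreme parameters and reaches the others by interpolation. The work of Prochno, Sonnleitner and Vyb\'iral \cite{PSV24} on finite-dimensional Lorentz spaces is a recent example. It also shows the limits of the method: domain and target have to be interpolated in separate steps, because no general rule allows both to move at once. The purpose of this paper is to provide such a rule.

For a bounded operator $T\colon X\to Y$ between Banach spaces with closed unit balls $B_X$ and $B_Y$, the entropy number $e_n(T)$ is the infimum of all $\eps>0$ such that $2^{n-1}$ translates of $\eps B_Y$ cover $T(B_X)$. The sequence is non-increasing, $e_1(T)=\|T\|$, and $e_{n+m-1}(ST)\le e_n(S)e_m(T)$.

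Throughout, $(X_0,X_1)$ and $(Y_0,Y_1)$ are compatible couples of complex Banach spaces and $0<\theta<1$. A linear map $T\colon X_0+X_1\to Y_0+Y_1$ is given whose restrictions $T_j\colon X_j\to Y_j$, $j\in\{0,1\}$, are bounded. We write
\[
T_\theta\colon [X_0,X_1]_\theta\to[Y_0,Y_1]_\theta
\]
for its restriction to the spaces obtained by Calder\'on's complex method \cite{BL76}. If $X_0=X_1$ or $Y_0=Y_1$, then
\begin{equation}\label{eq:classical}
e_{n+m-1}(T_\theta)\le C\,e_n(T_0)^{1-\theta}e_m(T_1)^{\theta},
\end{equation}
and the same is true for the real method. Estimates of this kind go back to Peetre \cite{Pee68} and Triebel \cite{Tri70}; see \cite[Section~12.1]{Pie80}.

It was asked for a long time whether \eqref{eq:classical} survives when both spaces vary. For the real method, Edmunds and Netrusov \cite{EN11} showed that it does not. For the complex method, estimates of this type are known for special couples, notably couples of Hilbert spaces \cite{MS19,Szw18}. For general couples, even the compactness of $T_\theta$ is the subject of a classical question of Calder\'on; see \cite{CK95} and the recent discussion in \cite{Mar26}.

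To state our result, we fix $1<\alpha<\beta<\infty$ and put $\omega(t):=\max\{t^\alpha,t^\beta\}$. The \emph{envelope} of a non-negative sequence $a=(a_k)_{k\in\IN}$ is
\[
\bar a_n:=\sup_{k\in\IN}\frac{a_k}{\omega(n/k)},\qquad n\in\IN.
\]
We have $a_n\le\bar a_n$. The two sequences are equivalent if $a$ decays regularly, for instance if $a_n=n^{-\gamma}\log(n+1)^{\delta}$ with $\alpha<\gamma<\beta$ and $\delta\in\IR$. The envelope of the entropy numbers of $T$ is denoted by $\bar e_n(T)$.

\begin{thm}\label{thm:main}
The following estimates hold for all $n\in\IN$.
\begin{enumerate}
\item[\emph{(I)}] For arbitrary Banach couples,
\[
e_n(T_\theta)\le C\,\bar e_n(T_0)^{1-\theta}\,\bar e_n(T_1)^{\theta},
\]
where $C$ depends only on $\alpha$ and $\beta$.
\item[\emph{(II)}] If $X_0,X_1,Y_0,Y_1$ are $K$-convex, then
\[
e_n(T_\theta)\le C\,\bar\sigma_n,\qquad \sigma_k:=e_k(T_0)^{1-\theta}e_k(T_1)^\theta,
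\]
where $C$ depends only on $\alpha$, $\beta$ and the $K$-convexity constants.
\end{enumerate}
\end{thm}

Thus the complex method satisfies \eqref{eq:classical} with $m=n$ whenever both endpoint sequences decay regularly with an exponent greater than one. No regularity is needed if decay is measured in the Lorentz quasi-norms $\|a\|_{p,u}:=\|(k^{1/p-1/u}a_k)_k\|_u$ of non-increasing sequences.

\begin{cor}\label{cor:lorentz}
Let $0<p_0,p_1,u_0,u_1\le\infty$ and put
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad \frac1u=\frac{1-\theta}{u_0}+\frac\theta{u_1}.
\]
Assume that $p_0,p_1<1$, or that $p<1$ and the four endpoint spaces are $K$-convex. Then
\[
\|(e_n(T_\theta))\|_{p,u}\le C\,\|(e_n(T_0))\|_{p_0,u_0}^{1-\theta}\,\|(e_n(T_1))\|_{p_1,u_1}^{\theta}.
\]
The constant depends only on the parameters and, in the second case, on the $K$-convexity constants.
\end{cor}

\begin{remark}
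We comment on the scope of these statements.
\begin{enumerate}
\item Part (I) needs no lattice structure, approximation property or geometric condition. We know of no earlier estimate that gives the interpolated rate for arbitrary couples. Diagonal operators on $\ell_2$ show that this rate cannot be improved.
\item Part (II) applies to all uniformly convex spaces, in particular to the Schatten classes $S_q$ with $1<q<\infty$. If $e_n(T_0)=O(n^{-\gamma})$ and $T_1$ is only bounded, it gives $e_n(T_\theta)=O(n^{-(1-\theta)\gamma})$ as long as $(1-\theta)\gamma>1$.
\item We do not settle the range $p\ge1$, the case of one slowly decaying endpoint in general spaces, or the pointwise inequality \eqref{eq:classical} for irregular sequences.
\end{enumerate}
\end{remark}

The choice of the complex method is essential. The next statement, which is a simple combination of known facts, shows that the real method can lose a full power of $n$.

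\begin{prop}\label{pro:real}
Let $1\le u<v\le\infty$ and $\gamma>1/u-1/v$. There are couples with $X_j$ isometric to $\ell_u$ and $Y_j$ isometric to $\ell_v$, and an operator $T$ with $e_n(T_0)=e_n(T_1)\asymp n^{-\gamma}$, such that for every $1\le q\le\infty$,
\[
e_n\big(T\colon (X_0,X_1)_{\theta,q}\to(Y_0,Y_1)_{\theta,q}\big)\asymp n^{-\gamma+1/u-1/v}.
\]
\end{prop}

The proof of Theorem~\ref{thm:main} first reduces the problem to holomorphic families of matrices acting from $\ell_1^m$ to $\ell_\infty^{m'}$. A factorization of such a matrix through a Euclidean space produces two convex sets, and their Gaussian small ball behavior bounds the entropy numbers from above, in the spirit of Kuelbs and Li \cite{KL93}. By a theorem of Berndtsson, this bound is subharmonic if the factorization is holomorphic. These tools are collected in Section~\ref{sec:gauss}. The main step, carried out in Section~\ref{sec:position}, is to construct a factorization for which the bound loses only a constant. Theorem~\ref{thm:main} and Corollary~\ref{cor:lorentz} are proved in Section~\ref{sec:proof}, and Proposition~\ref{pro:real} in Section~\ref{sec:real}.

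\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$. Unless stated otherwise, implicit constants depend only on $\alpha$ and $\beta$. They never depend on a dimension or on $n$. We put
\[
r:=\frac2{1+\alpha},\qquad s:=\frac2{1+\beta},\qquad w(\lambda):=\lambda^r+\lambda^s .
\]
Then $0<s<r<1$, and for $\lambda>0$ and $t\ge1$,
\begin{equation}\label{eq:w}
t^sw(\lambda)\le w(t\lambda)\le t^rw(\lambda),\qquad \lambda w'(\lambda)\ge s\,w(\lambda).
\end{equation}
The unit ball of the complex space $\ell_1^m$ is $B_1^m$, and $N(K,L)$ is the least number of translates of $L$ that cover $K$.

\section{Gaussian functionals of convex sets}\label{sec:gauss}

We identify $\IC^d$ with $\IR^{2d}$. The Hermitian product $(x|y)$ is linear in $x$, and $\langle x,y\rangle:=\operatorname{Re}(x|y)$. The Euclidean norm is $|\cdot|$ and its unit ball is $B_2$. Traces, dimensions and multiplicities are taken over $\IR$ unless we say otherwise, and $s_1(Q)\ge s_2(Q)\ge\cdots$ are the singular values of $Q$. The letter $g$ denotes a standard Gaussian vector in $\IR^{2d}$.

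Let $\xi\colon\IC^d\to\IC^d$ satisfy $\E|\xi(g)|^2<\infty$, and let $\xi=\sum_{j\ge0}\xi^{(j)}$ be its orthogonal expansion into Hermite polynomials of degree $j$. The term $\xi^{(1)}$ is the real-linear map
\[
M_\xi v:=\E\,\langle g,v\rangle\,\xi(g).
\]
Mehler's formula states that, for $0\le\rho\le1$,
\begin{equation}\label{eq:mehler}
O_\rho\xi(x):=\E\,\xi\big(\rho x+\sqrt{1-\rho^2}\,g\big)=\sum_{j\ge0}\rho^j\xi^{(j)}(x).
\end{equation}

In this section and the next, $K$ and $L$ are compact absolutely convex subsets of $\IC^d$. Let $h_K(x):=\max_{y\in K}\langle x,y\rangle$ be the support function and $P_K$ the nearest point map. We use the two functionals
\[
\Phi(K):=-\log\E\,e^{-h_K(g)},\qquad F(K):=\E f_K(g),
\]
where $f_K(x):=\max_{y\in K}\big(\langle x,y\rangle-|y|^2/2\big)$. The maximum is attained exactly at $y=P_Kx$. The functional $\Phi$ will behave well under interpolation. The functional $F$, a localized mean width familiar from least squares estimation \cite{Cha14}, is easier to optimize.

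\begin{lem}\label{lem:projection}
Let $M_K:=M_{P_K}$ and $D_Kv:=\E\,\langle g-P_Kg,v\rangle P_Kg$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The maps $M_K$ and $D_K$ are complex-linear and Hermitian, with $0\le D_K\le M_K\le I$. Moreover, $\E|P_Kg|^2\le2F(K)$.
\item The function $Q\mapsto F(QK)$ is continuously differentiable on $GL_d(\IC)$. For Hermitian $H$,
\[
\frac{\dd}{\dd t}F(e^{tH}K)\Big|_{t=0}=\tr(HD_K).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The map $P_K$ is odd, $1$-Lipschitz, and the gradient of the convex function $f_K$. Hence its Jacobian $J$ exists almost everywhere and is symmetric with $0\le J\le I$. Gaussian integration by parts gives $M_K=\E J(g)$. By the Gaussian Poincar\'e inequality,
\[
\E\langle P_Kg,v\rangle^2\le\E|J(g)v|^2\le\langle M_Kv,v\rangle .
\]
As $D_K$ is $M_K$ minus the covariance of $P_Kg$, it is symmetric and $0\le D_K\le M_K$. Both maps are complex-linear because $P_K(ix)=iP_Kx$. Taking traces gives $\E|P_Kg|^2\le\tr M_K$, and so
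\[
F(K)=\tr M_K-\tfrac12\E|P_Kg|^2\ge\tfrac12\E|P_Kg|^2 .
\]

For (ii), write $f_{QK}(x)=\max_{y\in K}(\langle x,Qy\rangle-|Qy|^2/2)$. The maximizer is unique and continuous in $Q$. So this expression is continuously differentiable in $Q$, and the derivative is found by keeping the maximizer fixed. The derivative is $O(1+|x|)$, locally uniformly in $Q$, and we may take expectations. The result is $\E\langle g-P_Kg,HP_Kg\rangle=\tr(HD_K)$.
\end{proof}

We shall use twice that, for an even measurable function $\psi\ge0$ and $x\in\IC^d$,
\begin{equation}\label{eq:shift}
\E\,\psi(x+g)=e^{-|x|^2/2}\,\E\,\psi(g)\cosh\langle x,g\rangle\ge e^{-|x|^2/2}\,\E\,\psi(g).
\end{equation}

\begin{lem}\label{lem:compare}
We have $\Phi(K)\le\sum_{j\ge1}F(2^{-j/2}K)$.
\end{lem}

\begin{proof}
Let $x\in\IC^d$ and $y=P_Kx$. Then $h_K(x-y)=\langle x-y,y\rangle$, so that $h_K(x-y)+|y|^2/2=f_K(x)$. The triangle inequality and \eqref{eq:shift} give
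\[
\E\,e^{-h_K(x+g)}\ge e^{-h_K(x-y)}\,\E\,e^{-h_K(y+g)}\ge e^{-f_K(x)-\Phi(K)} .
\]
Average over an independent standard Gaussian vector $x$ and use Jensen's inequality. This yields $\Phi(\sqrt2K)\le F(K)+\Phi(K)$. Now iterate and note that $\Phi(tK)\to0$ as $t\to0$.
\end{proof}

An $m'\times m$ matrix $A$ is always regarded as an operator $\ell_1^m\to\ell_\infty^{m'}$. A \emph{factorization} of $A$ is a representation $A=VU$ in which $U\colon\IC^m\to\IC^d$ is surjective. Its \emph{associated sets} are
\[
K:=U(B_1^m),\qquad L:=V^*(B_1^{m'}).
\]
They satisfy $h_K(x)=\|U^*x\|_\infty$ and $h_L(x)=\|Vx\|_\infty$.

\begin{lem}\label{lem:entropy}
There is an absolute constant $C_0$ with the following property. If $A$ has a factorization with $\Phi(K)+\Phi(L)\le n$, where $n\ge1$ is real, then $e_k(A)\le4n$ for all integers $k\ge C_0n$.
\end{lem}

\begin{proof}
The set $\{h_L\le n+1\}$ has Gaussian measure at least $e^{-n}-e^{-n-1}\ge e^{-n-1}$. By \eqref{eq:shift}, each of its translates by a point of $RB_2$ has measure at least $e^{-R^2/2-n-1}$. A maximal disjoint family of such translates therefore shows that
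\begin{equation}\label{eq:cover}
\log N\big(RB_2,\{h_L\le4n\}\big)\le R^2/2+n+1 .
\end{equation}
The same holds with $K$ in place of $L$. With $R=\sqrt n$ we obtain $\log N(B_2,4\sqrt nK^\circ)\le3n$.

By the theorem of Artstein, Milman and Szarek \cite{AMS04}, there are absolute constants $a,b$ such that $\log N(G,B_2)\le b\log N(B_2,a^{-1}G^\circ)$ for every symmetric convex body $G$. Hence $\log N(K,4a\sqrt nB_2)\le3bn$. Cover each of these Euclidean balls by means of \eqref{eq:cover} with $R=4a\sqrt n$, and apply $V$.
\end{proof}

The next lemma is where the assumption $\alpha>1$, that is $r<1$, is used. The cancellation of Hermite terms in its proof follows the usual proof of Pisier's bound for the $K$-convexity constant \cite[Chapter~2]{Pis89}.

\begin{lem}\label{lem:tail}
There is $\kappa=\kappa(r)>1$ such that the following holds. Let $N>0$ and assume that $F(tK)\le Nt^r$ for all $t\ge1$. Let $\xi\colon\IC^d\to K$ satisfy $\E|\xi(g)|^2\le2N$, and assume that $M_\xi$ is symmetric with $0\le M_\xi\le I$.
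\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $s_k(M_\xi)\lesssim(N/k)^\kappa$ for all $k$.
\item For every $c>0$ there is $\delta=\delta(c,r)>0$ such that every $Q$ with $\tr Q\ge cN$ and $s_k(Q)\le s_k(M_\xi)$ for all $k$ has at least $cN/4$ singular values that are at least $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $l\in\IN$ with $r(1+1/l)<1$. Choose real numbers $a_0,\dots,a_l$ such that $\sum_ia_i(i/l)^j$ equals $1$ for $j=1$ and $0$ for all other $j\in\{0,\dots,l\}$. Put $a:=\sum_i|a_i|\ge1$.

Suppose that $\mu:=s_k(M_\xi)>0$. Let $P$ be the orthogonal projection onto the span of the first $k$ eigenvectors of $M_\xi$. Let $G$ be the symmetric contraction that equals $\mu M_\xi^{-1}$ on this span and vanishes on its complement. The map
\[
\zeta(x):=\E\,\xi\big(Gx+(I-G^2)^{1/2}g\big)
\]
takes values in $K$ and depends only on $Px$. It satisfies $\E|\zeta(g)|^2\le2N$ and $M_\zeta=M_\xi G=\mu P$.

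Define $\tau>0$ by $\tau^{2l}=k\mu^2/(4a^2N)$. Since $k\mu^2\le\E|M_\xi g|^2\le2N$, we have $\tau\le1$. Put
\[
y:=\frac1{\tau\mu}\sum_{i=0}^la_i\,O_{\tau i/l}\zeta(g)\in tK,\qquad t:=\frac a{\tau\mu}\ge1 .
\]
By \eqref{eq:mehler}, the vector $y$ is the sum of $Pg$ and of the terms $\zeta^{(j)}(g)$ with $j>l$, the latter with coefficients bounded by $a\tau^l/\mu$. Hence $\E|y-Pg|^2\le k/2$. As $y$ is independent of $g-Pg$,
\[
Nt^r\ge F(tK)\ge\E\Big(\langle Pg,y\rangle-\frac{|y|^2}2\Big)=\frac{k-\E|y-Pg|^2}2\ge\frac k4 .
\]
Inserting the values of $t$ and $\tau$ gives $\mu^{r(1+1/l)}\lesssim(N/k)^{1+r/(2l)}$. This is (i) with
\[
\kappa:=\frac{1+r/(2l)}{r(1+1/l)}>1 .
\]

For (ii), note that $\sum_{k>x}k^{-\kappa}\lesssim x^{1-\kappa}$ for all $x>0$. So there is $R=R(c,r)$ with $\sum_{k>RN}s_k(Q)\le cN/2$. The remaining singular values add up to at least $cN/2$. Those below $\delta:=c/(4R)$ contribute at most $cN/4$, and each of the others is at most $1$.
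\end{proof}

\subsection{Interpolation}

We first pass from couples to matrices. A related reduction for compactness is due to Cwikel, Krugljak and Masty\l o \cite{CKM96}. Let $\Sigma:=\{z\in\IC\colon0\le\operatorname{Re}z\le1\}$.

\begin{lem}\label{lem:reduction}
Let $k\in\IN$ and $0<\eps<e_k(T_\theta)$. There is a continuous matrix function $A$ on $\Sigma$, holomorphic in the interior and vanishing at infinity, such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $e_k(A(\theta))\ge\eps/2$;
\item for $j\in\{0,1\}$ and $t\in\IR$, there are contractions $R_1\colon\ell_1^m\to X_j$ and $R_2\colon Y_j\to\ell_\infty^{m'}$ with $A(j+it)=R_2T_jR_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Finite sums of functions $e^{\delta z^2+\lambda z}x$, where $\delta>0$, $\lambda\in\IR$ and $x\in X_0\cap X_1$, are dense in the space of analytic functions that defines $[X_0,X_1]_\theta$ \cite[Lemma~4.2.3]{BL76}. We can therefore choose $m=2^{k-1}+1$ such sums $f_1,\dots,f_m$, bounded by $1$ in $X_j$ on the line $\operatorname{Re}z=j$, for which the vectors $Tf_\nu(\theta)$ have mutual distances greater than $\eps$ in $[Y_0,Y_1]_\theta$.

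Let $Z_j$ be the closure of $Y_0\cap Y_1$ in $Y_j$. We have $[Y_0,Y_1]_\theta=[Z_0,Z_1]_\theta$, and Calder\'on's duality theorem applies to the latter space \cite[Theorems~4.2.2 and~4.5.1]{BL76}. It says that every functional of norm less than $1$ has the form $\varphi'(\theta)$, where $\varphi\colon\Sigma\to(Y_0\cap Y_1)^*$ is continuous, holomorphic in the interior, of at most linear growth, and
\[
\|\varphi(j+it)-\varphi(j+it')\|_{Z_j^*}\le|t-t'| .
\]
The difference quotients $(\varphi(z+ih)-\varphi(z))/(ih)$, $h>0$, are bounded by $1$ in $Z_j^*$ on the line $\operatorname{Re}z=j$. At $z=\theta$ they converge to $\varphi'(\theta)$ as $h\to0$. Hence, for each pair of distinct indices, some such quotient separates the two vectors $Tf_\nu(\theta)$ by more than $\eps$.

Call these quotients $\varphi_1,\dots,\varphi_{m'}$, and let $A(z)$ have the entries $\varphi_\mu(z)(Tf_\nu(z))$. The $m$ columns of $A(\theta)$ have mutual distances greater than $\eps$ in $\ell_\infty^{m'}$, which gives (i). For (ii), extend the functionals $\varphi_\mu(j+it)$ from $Z_j$ to $Y_j$ by the Hahn--Banach theorem.
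\end{proof}

We also need two results from complex analysis. The first is due to Berndtsson \cite{Ber98}. It was applied to volumes of interpolated unit balls by Cordero-Erausquin \cite{CE02}.

\begin{prop}\label{pro:berndtsson}
Let $\mathbb D$ be the open unit disc. If $\psi$ is plurisubharmonic on $\mathbb D\times\IC^d$ and $\psi(z,e^{it}x)=\psi(z,x)$ for all $t\in\IR$, then $z\mapsto-\log\int_{\IC^d}e^{-\psi(z,x)}\,\dd x$ is subharmonic.
\end{prop}

The second is the factorization theorem of Wiener and Masani \cite{WM57}. Kouba \cite{Kou91} used such factorizations to interpolate operators that factor through Hilbert space.

\begin{prop}\label{pro:wm}
Let $W$ be a measurable function on the unit circle with values in the positive definite matrices, and let $W$ and $W^{-1}$ be bounded. There is a holomorphic matrix function $U$ on $\mathbb D$, with $U$ and $U^{-1}$ bounded, whose radial limits satisfy $U^*U=W$ almost everywhere.
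\end{prop}

\section{A Gaussian position for a matrix}\label{sec:position}

We now construct the factorization. It plays for a general matrix the role that Pisier's regular $M$-position \cite[Chapter~7]{Pis89} plays for the identity of a normed space; see \cite{PP26} for recent work on that position. We minimize a Gaussian functional over the linear group and use the first order condition, as in Lewis' lemma \cite[Chapter~3]{Pis89} and in Bobkov's Gaussian position \cite{Bob11}. Here the functional involves all scales at once, and the task is to find a single scale at which both associated sets are large in the same directions.

\begin{prop}\label{pro:position}
Every matrix $A\ne0$ has a factorization with associated sets $K,L\subset\IC^d$ for which there are numbers $S,\lambda>0$ and maps $\xi\colon\IC^d\to\lambda K$, $\eta\colon\IC^d\to\lambda L$ with the following properties, where $N:=Sw(\lambda)$.
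\begin{enumerate}[label=\emph{(\alph*)}]
\item $\Phi(K)+\Phi(L)\lesssim S$.
\item The maps $\xi,\eta$ are odd and $1$-Lipschitz, and $\E|\xi(g)|^2,\E|\eta(g)|^2\le2N$.
\item The maps $M_\xi,M_\eta$ are complex-linear and Hermitian, and $\tr(M_\eta M_\xi)\gtrsim N$.
\item There is an integer $k\gtrsim N$ such that $s_{2k}(M_\eta M_\xi)\gtrsim1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the extremal position.} Start from a factorization $A=VU$ in which $d$ is the complex rank of $A$. Then both associated sets have interior points. For $Q\in GL_d(\IC)$, the factorization $(VQ^{-1})(QU)$ has the associated sets $QK$ and $(Q^*)^{-1}L$. Put
\[
S(Q):=\sup_{t>0}\frac{F(tQK)+F(t(Q^*)^{-1}L)}{w(t)} .
\]
We have $F(tK)\le\min\{t\,\E h_K(g),d\}$. So the quotient tends to $0$ as $t\to0$ and as $t\to\infty$, locally uniformly in $Q$. The supremum is therefore attained, and it is continuous in $Q$. The set $QK$ contains a segment whose length is proportional to $\|Q\|$. Testing with $t=1/\|Q\|$ shows that $S(Q)\to\infty$ as $\|Q\|\to\infty$, and likewise as $\|Q^{-1}\|\to\infty$.

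Hence $S(Q)$ has a minimum $S>0$, and we may assume that it is attained at $Q=I$. Then
\begin{equation}\label{eq:growth}
F(tK)+F(tL)\le Sw(t),\qquad t>0 .
\end{equation}
Together with Lemma~\ref{lem:compare}, this proves (a).

\emph{Step 2: first order conditions.} Let $\Lambda\subset(0,\infty)$ be the compact set on which \eqref{eq:growth} is an equality. Differentiating in $t$, Lemma~\ref{lem:projection} and \eqref{eq:w} give
\begin{equation}\label{eq:trace}
\tr D_{tK}+\tr D_{tL}=Stw'(t)\ge sSw(t),\qquad t\in\Lambda .
\end{equation}
Moreover, $0$ lies in the convex hull of the compact set $\{(D_{tK}-D_{tL})/w(t)\colon t\in\Lambda\}$. Otherwise some Hermitian $H$ would satisfy $\tr H(D_{tK}-D_{tL})<0$ on $\Lambda$. Passing from $I$ to $e^{hH}$ with small $h>0$ would then decrease the quotient in a neighborhood of $\Lambda$, while outside this neighborhood the quotient would stay below $S$. This contradicts minimality. So there is a finitely supported probability measure $\nu$ on $\Lambda$ with
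\begin{equation}\label{eq:balance}
\int\frac{D_{tK}}{w(t)}\,\dd\nu(t)=\int\frac{D_{tL}}{w(t)}\,\dd\nu(t).
\end{equation}

\emph{Step 3: the dominant scale.} Among the intervals $[2^i,2^{i+1})$, $i\in\mathbb Z$, choose one of maximal $\nu$-measure and call it $I_0=[\lambda_0,2\lambda_0)$. For $j\in\mathbb Z$, put $I_j:=2^jI_0$ and $N_j:=Sw(2^j\lambda_0)$. By \eqref{eq:trace}, and because the assertion is symmetric in $K$ and $L$, we may assume that
\[
D:=\frac{w(\lambda_0)}{\nu(I_0)}\int_{I_0}\frac{D_{tK}}{w(t)}\,\dd\nu(t)\qquad\text{satisfies}\qquad\tr D\ge\frac s2N_0 .
\]
Define
\[
\xi:=\frac1{\nu(I_0)}\int_{I_0}P_{tK}\,\dd\nu(t),\qquad\eta_j:=\frac1{\nu(I_j)}\int_{I_j}P_{tL}\,\dd\nu(t),
\]
with $\eta_j:=0$ if $\nu(I_j)=0$. All these maps are odd and $1$-Lipschitz.

By Lemma~\ref{lem:projection}, \eqref{eq:w} and \eqref{eq:growth}, Lemma~\ref{lem:tail} applies to $\xi$, with the set $2\lambda_0K$ and the number $N_1$. It also applies to $\eta_j$, with the set $2^{j+1}\lambda_0L$ and the number $N_{j+1}$. Note that $N_j\le N_{j+1}\le2N_j$. From \eqref{eq:balance} and $\nu(I_j)\le\nu(I_0)$ we obtain
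\begin{equation}\label{eq:domination}
0\le D\le M_\xi,\qquad D\le\sum_{j\in\mathbb Z}\frac{N_0}{N_j}M_{\eta_j}.
\end{equation}
By Lemma~\ref{lem:tail}(ii), there is $\delta\gtrsim1$ such that the span $E$ of the eigenvectors of $D$ with eigenvalue at least $\delta$ has dimension $q\gtrsim N_0$.

\emph{Step 4: distant scales are negligible.} For $j<0$, let $E_j$ be the span of the first $\lfloor q/(4j^2)\rfloor$ eigenvectors of $M_{\eta_j}$. The dimensions of these spaces add up to at most $q/2$. So $E':=E\cap\bigcap_{j<0}E_j^\perp$ has dimension at least $q/2$.

Let $x\in E'$ be a unit vector. For $j<0$, Lemma~\ref{lem:tail}(i) and \eqref{eq:w} give
\[
\frac{N_0}{N_j}\langle M_{\eta_j}x,x\rangle\lesssim\frac{N_0}{N_j}\Big(\frac{j^2N_j}{q}\Big)^{\kappa}\lesssim|j|^{2\kappa}\,2^{-|j|s(\kappa-1)} .
\]
For $j>0$, the left-hand side is at most $2^{-js}$, since $M_{\eta_j}\le I$. Both bounds are summable. We can thus fix $J\in\IN$, depending only on $\alpha$ and $\beta$, such that the terms with $|j|>J$ contribute at most $\delta/2$. Now \eqref{eq:domination} gives
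\[
\delta\le\langle Dx,x\rangle\le\frac\delta2+2^{Jr}\sum_{|j|\le J}\langle M_{\eta_j}x,x\rangle .
\]

\emph{Step 5: conclusion.} Put $\eta:=(2J+1)^{-1}\sum_{|j|\le J}\eta_j$ and $\lambda:=2^{J+1}\lambda_0$. Then $N\asymp N_0$, and (b) follows from Lemma~\ref{lem:projection} and \eqref{eq:growth}. We have just shown that $\langle M_\eta x,x\rangle\gtrsim1$ for unit vectors $x\in E'$. Also $M_\xi\ge D\ge\delta P_{E'}$, where $P_{E'}$ is the orthogonal projection onto $E'$. Since $M_\eta\ge0$,
\[
\tr(M_\eta M_\xi)\ge\delta\tr(M_\eta P_{E'})\gtrsim q\gtrsim N,
\]
which proves (c). Finally, $s_i(M_\eta M_\xi)\le s_i(M_\xi)$ for all $i$, so Lemma~\ref{lem:tail}(ii) applies to $M_\eta M_\xi$. This map is complex-linear, so its singular values have even multiplicity, and (d) follows.
\end{proof}

The next lemma shows that Lemma~\ref{lem:entropy} is sharp for this factorization.

\begin{lem}\label{lem:converse}
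If $A\ne0$ and $\bar e_n(A)\le n$, then the number $S$ in Proposition~\ref{pro:position} satisfies $S\lesssim n$.
\end{lem}

\begin{proof}
Let $g'$ be an independent copy of $g$, and put $g_\rho:=\rho g+\sqrt{1-\rho^2}g'$. By \eqref{eq:mehler} and properties (b) and (c),
\[
\E\langle\xi(g),\eta(g_\rho)\rangle\ge\rho\tr(M_\eta M_\xi)-2\rho^2N\gtrsim N
\]
for a suitable $\rho\in(0,1)$ that depends only on $\alpha$ and $\beta$.

Let $k\in\IN$ and $\eps>e_k(A)$. Partition $\lambda K$ into at most $2^{k-1}$ Borel sets of diameter at most $2\lambda\eps$ with respect to $h_L$. Let $\hat\xi$ be the conditional expectation of $\xi(g)$ given the set in which it lies. Since $\eta$ takes values in $\lambda L$,
\[
\langle\xi(g)-\hat\xi,\eta(g_\rho)\rangle\le2\lambda^2\eps .
\]

If $k=1$, then $\hat\xi=0$ because $\xi$ is odd. If $k\ge2$, the non-zero values of $\hat\xi$ have at most $2^{k-1}$ directions $v_i$, $|v_i|=1$. Each $\langle v_i,\eta(g_\rho)\rangle$ is a centered $1$-Lipschitz function of a standard Gaussian vector. So Gaussian concentration gives $\E\max_i\langle v_i,\eta(g_\rho)\rangle^2\lesssim k-1$. As $\E|\hat\xi|^2\le2N$, in both cases
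\[
\E\langle\hat\xi,\eta(g_\rho)\rangle\lesssim\sqrt{N(k-1)} .
\]
Altogether, $N\lesssim\lambda^2e_k(A)+k-1$ for every $k\in\IN$.

Choose $k=\lceil nw(\lambda)\rceil$. Then $n/k\le\min\{\lambda^{-r},\lambda^{-s}\}$. Since $r\alpha=2-r$ and $s\beta=2-s$,
\[
\lambda^2e_k(A)\le\lambda^2n\,\omega(n/k)\le nw(\lambda).
\]
Also $k-1\le nw(\lambda)$, and therefore $Sw(\lambda)=N\lesssim nw(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume that the right-hand sides in Theorem~\ref{thm:main} are finite. We may also assume that $T_0$ and $T_1$ are non-zero, since otherwise $T_\theta=0$.

It is enough to prove each estimate with $e_{C_1n}(T_\theta)$ on the left, for an admissible integer constant $C_1$. Indeed, $\omega$ is submultiplicative, so that $\bar a_m\le\omega(n/m)\bar a_n$ for every sequence $a$. For $n\ge C_1$ we use this with $m=\lfloor n/C_1\rfloor$. For $n<C_1$ we use
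\[
e_n(T_\theta)\le\|T_\theta\|\le\sigma_1\le\omega(n)\bar\sigma_n\le\omega(n)\,\bar e_n(T_0)^{1-\theta}\bar e_n(T_1)^\theta .
\]
By Lemma~\ref{lem:reduction}, it then suffices to bound $e_{C_1n}(A(\theta))$ for every matrix function $A$ as in that lemma.

\begin{proof}[Proof of (I)]
For an $m'\times m$ matrix $B$ and a positive definite $m\times m$ matrix $W$, put
\[
\Psi(B,W):=-\log\E\,e^{-\|U^{\mathsf T}g\|_\infty}-\log\E\,e^{-\|BU^{-1}g\|_\infty},
\]
where $U$ is any square matrix with $U^*U=W$ and $g$ is standard Gaussian in $\IC^m$. The law of $g$ is invariant under unitary maps and under conjugation. Hence $\Psi$ is well defined and equals $\Phi(K)+\Phi(L)$ for the factorization $B=(BU^{-1})U$. It is continuous in $(B,W)$.

\emph{Step 1: a single matrix.} We claim that there is $C_2=C_2(\alpha,\beta)$ with
\begin{equation}\label{eq:single}
\bar e_n(B)\le n\quad\Longrightarrow\quad\inf_W\Psi(B,W)\le C_2n .
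\end{equation}
For $B=0$, let $W\to0$. Otherwise take the factorization $B=VU$ from Proposition~\ref{pro:position}. By Lemma~\ref{lem:converse}, it satisfies $\Phi(K)+\Phi(L)\lesssim n$. Write $U=G(U^*U)^{1/2}$ in polar form, so that $GG^*=I$, and put $W_\delta:=U^*U+\delta I$. As $\delta\to0$, we have $W_\delta^{1/2}\to G^*U$ and $BW_\delta^{-1/2}\to VG$. Since $Gg$ is standard Gaussian, $\Psi(B,W_\delta)\to\Phi(K)+\Phi(L)$. This proves \eqref{eq:single}.

\emph{Step 2: a holomorphic factorization.} Let $E_j:=\bar e_n(T_j)$, and consider the function $nE_0^{z-1}E_1^{-z}A(z)$. Compose it with a conformal map from $\mathbb D$ onto the interior of $\Sigma$ that sends $0$ to $\theta$, and call the result $B$. Since $A$ vanishes at infinity, $B$ is continuous on the closed disc. By Lemma~\ref{lem:reduction}(ii), $\bar e_n(B(z))\le n$ whenever $|z|=1$.

By \eqref{eq:single}, continuity and compactness, there is a function $W$ on the circle, constant on each of finitely many arcs, with
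\[
\Psi(B(z),W(z))\le C_2n+1,\qquad|z|=1 .
\]
Let $U$ be the function that Proposition~\ref{pro:wm} associates with $W$.

\emph{Step 3: subharmonicity.} Both $U(z)^{\mathsf T}$ and $B(z)U(z)^{-1}$ are holomorphic. For every holomorphic matrix function $V$, the function
\[
(z,x)\mapsto|x|^2/2+\|V(z)x\|_\infty
\]
is plurisubharmonic and invariant under $x\mapsto e^{it}x$. Proposition~\ref{pro:berndtsson} therefore shows that $z\mapsto\Psi(B(z),U(z)^*U(z))$ is subharmonic. This function is bounded, and its radial limits are at most $C_2n+1$ almost everywhere. So its value at $0$ is at most $C_2n+1$ as well.

Lemma~\ref{lem:entropy} now gives $e_{C_1n}(B(0))\le4(C_2+1)n$ with $C_1:=\lceil C_0(C_2+1)\rceil$. In terms of $A$, this reads
\[
e_{C_1n}(A(\theta))\le4(C_2+1)E_0^{1-\theta}E_1^\theta. \qedhere
\]
\end{proof}

For the second part, recall that $X$ is $K$-convex if there is a constant $\mathcal K(X)$ such that
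\[
\Big\|\sum_{i=1}^k\gamma_i\,\E(\gamma_ix)\Big\|_{L_2(X)}\le\mathcal K(X)\,\|x\|_{L_2(X)}
\]
for all independent real standard Gaussian variables $\gamma_1,\dots,\gamma_k$ and all $x\in L_2(X)$. The dual space is then $K$-convex with the same constant \cite[Chapter~2]{Pis89}.

\begin{proof}[Proof of (II)]
In this proof, implicit constants may also depend on the four $K$-convexity constants. After rescaling $T$, we have $\bar\sigma_n=n$. Apply Proposition~\ref{pro:position} to $A(\theta)$, which gives a factorization $A(\theta)=VU$. By property (a) and Lemma~\ref{lem:entropy}, it is enough to show that $S\lesssim n$.

\emph{Step 1: a large determinant.} By property (d), there are an integer $k\gtrsim N$ and complex orthonormal systems $u_1,\dots,u_k$ and $v_1,\dots,v_k$ such that the matrix with entries $(M_\xi u_i|M_\eta v_l)$ is diagonal, with diagonal entries $\gtrsim1$.

Write $\xi(g)=\lambda U\tilde\xi$ and $\eta(g)=\lambda V^*\tilde\eta$ with measurable $\tilde\xi\in B_1^m$ and $\tilde\eta\in B_1^{m'}$. For instance, take the preimages in these balls that have least Euclidean norm. The variables $\gamma_i:=\langle g,u_i\rangle$ are independent standard Gaussians, and so are the variables $\gamma_l':=\langle g,v_l\rangle$. Put
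\[
a_i:=\E(\gamma_i\tilde\xi),\qquad b_l:=\E(\gamma_l'\tilde\eta),\qquad\Delta(z):=\det\big((A(z)a_i|b_l)\big)_{i,l\le k}.
\]
The function $\Delta$ is bounded and continuous on $\Sigma$ and holomorphic in the interior. Since $M_\xi u_i=\lambda Ua_i$ and $M_\eta v_l=\lambda V^*b_l$,
\begin{equation}\label{eq:det}
|\Delta(\theta)|^{1/k}\gtrsim\lambda^{-2}.
\end{equation}

\emph{Step 2: the boundary.} Let $z=j+it$ and $A(z)=R_2T_jR_1$. Define $G_1\colon\ell_2^k\to X_j$ by $G_1c:=\sum_ic_iR_1a_i$, and $G_2\colon Y_j\to\ell_2^k$ by $G_2y:=((R_2y|b_l))_{l\le k}$. Then $\Delta(z)=\det(G_2T_jG_1)$.

The random vectors $R_1\tilde\xi$ and $(R_2\,\cdot\,|\tilde\eta)$ lie in the unit balls of $X_j$ and $Y_j^*$. So $K$-convexity gives, for a standard Gaussian vector $g_0$ in $\IC^k$,
\[
\E\|G_1g_0\|_{X_j}\lesssim1,\qquad\E\sup_{y\in B_{Y_j}}\langle G_2y,g_0\rangle\lesssim1 .
\]
The dual Sudakov inequality and the Sudakov inequality \cite[Chapter~5]{Pis89} turn these bounds into $e_k(G_1)\lesssim k^{-1/2}$ and $e_k(G_2)\lesssim k^{-1/2}$. Comparing volumes in $\IC^k$, we find
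\[
|\Delta(j+it)|^{1/k}\le2^{3/2}\,e_{3k-2}(G_2T_jG_1)\lesssim\frac{e_k(T_j)}k .
\]

\emph{Step 3: conclusion.} The three lines theorem and \eqref{eq:det} give
\[
k\lesssim\lambda^2\sigma_k\le\lambda^2n\,\omega(n/k).
\]
Hence $(k/n)^{1+\alpha}\lesssim\lambda^2$ or $(k/n)^{1+\beta}\lesssim\lambda^2$. In either case $k\lesssim nw(\lambda)$. As $Sw(\lambda)=N\lesssim k$, we obtain $S\lesssim n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lorentz}]
Here implicit constants may depend on all parameters. For a non-increasing sequence $a$, the quasi-norm $\|a\|_{p,u}$ is equivalent to $\|(2^{i/p}a_{2^i})_{i\ge0}\|_u$. If $\alpha<1/p<\beta$ and $\eps:=\min\{1/p-\alpha,\beta-1/p\}$, then
\[
2^{i/p}\,\bar a_{2^i}\le2^\beta\sup_{l\ge0}\,2^{-\eps|i-l|}\,2^{l/p}a_{2^l}.
\]
Consequently,
\begin{equation}\label{eq:envelope}
\|(2^{i/p}\bar a_{2^i})_{i\ge0}\|_u\lesssim\|a\|_{p,u}.
\end{equation}
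If $p_0,p_1<1$, choose $\alpha>1$ and $\beta$ with $1/p_0,1/p_1\in(\alpha,\beta)$. Then apply (I), H\"older's inequality, and \eqref{eq:envelope} at both endpoints. In the $K$-convex case, choose $1<\alpha<1/p<\beta$. Then apply (II), the bound \eqref{eq:envelope} for $a=\sigma$, and H\"older's inequality.
\end{proof}

\section{Real interpolation}\label{sec:real}

The real method does not retain the summability index of a weighted sequence space. This alone rules out an analogue of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{pro:real}]
Implicit constants may depend on all parameters. Let $\ell_u^{(t)}$ be the space of sequences with $\|(2^{it}x_i)_{i\in\IN}\|_u<\infty$. Take $X_j:=\ell_u^{(j)}$ and $Y_j:=\ell_v^{(j)}$ for $j\in\{0,1\}$. By \cite[Theorem~5.6.1]{BL76},
\[
(X_0,X_1)_{\theta,q}=(Y_0,Y_1)_{\theta,q}=\ell_q^{(\theta)}
\]
with equivalent norms.

Put $\delta:=\gamma-1/u+1/v>0$ and $Tx:=(i^{-\delta}x_i)_{i\in\IN}$. This operator commutes with the weights. So $T_0$ and $T_1$ have the entropy numbers of $T\colon\ell_u\to\ell_v$, and the interpolated operator has, up to constants, those of $T\colon\ell_q\to\ell_q$. By Carl's theorem on diagonal operators \cite{Car81}, the former are of order $n^{-\delta-1/u+1/v}=n^{-\gamma}$ and the latter are of order $n^{-\delta}$.
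\end{proof}

\end{document}
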